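# Legendrian Hopf links up to isotopy, and an infinite contact mapping class group on the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiges and Onaran classified Legendrian Hopf links in $S^3$ up to contactomorphism. We classify them up to Legendrian isotopy in every overtwisted contact structure. Each of their classes consists of one, two or infinitely many isotopy classes, and we give complete invariants. The main step is that the contact mapping class group of the overtwisted sphere with $d_3=\frac12$ is infinite dihedral. This corrects the published value $\mathbb Z_2\oplus\mathbb Z_2$.

## 1. Introduction

Contact structures are cooriented, and contactomorphisms preserve coorientations. Links are ordered and oriented. Let $\xi_d$ be the overtwisted structure on $S^3$ with $d_3$-invariant $d\in\mathbb Z+\frac12$, and put $G_d=\pi_0\operatorname{Cont}(S^3,\xi_d)$. A link is *loose* if its complement is overtwisted. Two links are *coarsely equivalent* if a contactomorphism takes one to the other.

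### Previous results

Geiges and Onaran [GO, Theorem 1.2] classified Legendrian Hopf links in $S^3$ up to coarse equivalence. This was extended to $L(p,1)$ by Chatterjee, Geiges and Onaran [CGO], and to all lens spaces by Chatterjee [Ch], again up to coarse equivalence.

Up to Legendrian isotopy, Hopf links were classified in the tight structure $\xi_{\rm st}$ by Ding and Geiges [DG]. In overtwisted spheres, isotopy results cover knots that avoid a common overtwisted disc [D1]. Vogel [V] studied unknots up to isotopy, together with the groups $G_d$.

### New results

Consider Bennequin's inequality for a Legendrian unknot:
$$\mathrm{tb}+|\mathrm{rot}|\le -1. \tag{B}$$

**Theorem A.** *Let $L$ be a Legendrian Hopf link in $(S^3,\xi_d)$. The set of Legendrian isotopy classes of links coarsely equivalent to $L$ is as follows.*

| | $d\ne\frac12$ | $d=\frac12$ |
|---|---|---|
| $L$ loose, both components satisfy (B) | one class | one class |
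| $L$ loose, some component violates (B) | one class | $\mathbb Z$ |
| $L$ non-loose, with any Giroux torsion | $\mathbb Z_2$ | $\mathbb Z\times\mathbb Z_2$ |

*The $\mathbb Z_2$-coordinate of $\varphi(L)$ is Dymara's invariant $D(\varphi)$. The $\mathbb Z$-coordinate is the isotopy class of overtwisted discs determined by a component violating (B).*

*The same table holds for Legendrian unknots, and for transverse Hopf links with (B) replaced by $\mathrm{sl}\le-1$.*

Both invariants are defined in Section 2. Theorem A turns the list in [GO] into a classification up to isotopy. Where [GO, Theorem 1.2(e)] identifies two links by reversing the coorientation, Theorem A applies to each of them.

**Theorem B.** *The group $G_{1/2}$ is the infinite dihedral group $\mathbb Z_2*\mathbb Z_2$. It is the automorphism group of a bi-infinite line whose vertices are the isotopy classes of overtwisted discs, and whose oriented edges are the isotopy classes of oriented non-loose unknots with $\mathrm{tb}=1$. For $d\neq\frac12$ we have $G_d=\mathbb Z_2$.*

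The case $d\ne\frac12$ is due to Chekanov and Vogel [V]. **The case $d=\frac12$ contradicts [V].** That paper states that $G_{1/2}=\mathbb Z_2\oplus\mathbb Z_2$, a result attributed to Chekanov in [EF]. It also states that there are exactly two isotopy classes of oriented non-loose unknots with $\mathrm{tb}=1$.

These two statements are already incompatible with each other. The complement of such an unknot is a standard solid torus, which has trivial contact mapping class group. Hence $G_{1/2}$ acts freely on these isotopy classes (Lemma 2.3). The group $\mathbb Z_2\oplus\mathbb Z_2$ is the abelianisation of the group in Theorem B.

We do not use the theorems of [V], but we owe to it the idea of sweeping out $S^3$ by spheres and finding non-loose unknots on spheres with two retrograde connections. Our new step is to follow the isotopy class of that unknot through two-parameter families.

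## 2. Preliminaries

We use standard convex surface theory [G1, G2, H1], including the elimination lemma and the elliptic pivot lemma (see also [EF]). We also use the classical results of Smale, Cerf, Waldhausen and Hatcher on diffeomorphism groups, and the following facts.

- **(F1)** [E2] The contactomorphism groups of $(S^3,\xi_{\rm st})$, and of a tight ball relative to its convex boundary, are connected. Unknots in tight manifolds satisfy (B), respectively $\mathrm{sl}\le-1$.
- **(F2)** [E1] Relative to the boundary and a fixed overtwisted disc, the space of contact structures is weakly equivalent to the space of plane fields. Disjoint overtwisted discs are contact isotopic ([D2, Proposition 3.4], [FFPS, §3]).
- **(F3)** [EF] Non-loose unknots with $\mathrm{tb}=1$ in $S^3$ exist only in $\xi_{1/2}$. They have $\mathrm{rot}=0$ and form one coarse class. Loose unknots are coarsely classified by $\mathrm{tb}$ and $\mathrm{rot}$.
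- **(F4)** [DG] Legendrian knots in $J^1S^1$ that are smoothly isotopic to the core are classified up to Legendrian isotopy by $\mathrm{tb}$ and $\mathrm{rot}$.
- **(F5)** [Co, H2] Gluing two tight balls along their convex boundaries gives a tight manifold. So does gluing them along convex discs with Legendrian boundary and one dividing arc each, that is, by contact 1-handles.
- **(F6)** [GM] Let $\eta_n=\ker(\sin(2\pi nz)\,dx+\cos(2\pi nz)\,dy)$ on $T^3$. A contactomorphism of $\eta_n$ that is smoothly isotopic to the identity is contact isotopic to a translation $z\mapsto z+k/n$.

### 2.1 Dymara's invariant

Let $Y$ be a compact connected oriented 3-manifold. Let $\zeta$ be a plane field on $Y$ that is trivial as a bundle, with unit normal $\nu$. Let $\mathcal P(Y)$ be the space of plane fields equal to $\zeta$ near $\partial Y$. Let $\mathcal G(Y)$ be the group of sections, equal to $1$ near $\partial Y$, of the bundle of unit quaternions in $\mathbb R\oplus TY$.

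Conjugating $\nu$ defines a fibration $\mathcal G\to\mathcal P$ with fibre $\operatorname{Map}((Y,\partial Y),(S^1,1))$. The fundamental group of the fibre vanishes if $\partial Y\neq\emptyset$. Otherwise it is generated by $\exp(2\pi s\nu)$. In a trivialisation making $\nu$ constant, this is a loop of constant maps to $S^3$, so it is trivial in $\mathcal G$. Hence there is an exact sequence
$$0\to\pi_1\mathcal G(Y)\to\pi_1\mathcal P(Y)\to H^1(Y,\partial Y).\tag{1}$$

For a generic loop $g$ in $\mathcal G(Y)$, the set $\gamma=g^{-1}(-1)\subset Y\times(0,1)$ is a closed 1-manifold with normal bundle $TY|_\gamma$. The isomorphism $T\gamma\oplus TY\cong\mathbb R\oplus TY$ gives it a stable framing. Let $q(g)\in\Omega_1^{\rm fr}=\mathbb Z_2$ be its class. By construction, $q(g)$ is unchanged when $g$ is extended by $1$ to a larger manifold. For $Y=S^3$ or $B^3$, the map $q$ identifies $\pi_1\mathcal P=\pi_1\mathcal G=\pi_4(S^3)$ with $\mathbb Z_2$.

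Suppose $\varphi\in\operatorname{Diff}_+(S^3)$ preserves $\zeta$. Choose an isotopy $\varphi_s$ from the identity to $\varphi$, and let $D(\varphi)\in\mathbb Z_2$ be the class of the loop $(\varphi_s)_*\zeta$. This is Dymara's homomorphism [D1].

It does not depend on the isotopy. In the left-invariant trivialisation, every homotopy class of plane fields contains a Gauss map $x\mapsto x^k\,\mathbf i\,x^{-k}$. These plane fields are invariant under conjugation by $e^{\mathbf i\theta}$, $0\le\theta\le\pi$, and this loop generates $\pi_1\operatorname{Diff}_+(S^3)$.

**Lemma 2.1.** *Let $\varphi$ be a diffeomorphism of $M=T^2\times[0,1]$ that is the identity near $\partial M$ and preserves a plane field. Embed $M$ in $S^3$ as a thickened Heegaard torus, preserving orientation, and suppose the plane field is extended to $S^3$. Then $D(\varphi)$ depends neither on the embedding nor on the extension.*

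*Proof.* Write $S^3=V_0\cup M\cup V_1$. On the solid torus $V=V_0\cup M$, the map $\varphi$ is isotopic to the identity relative to the boundary. Since $H^1(V,\partial V)=0$, the resulting loop of plane fields lifts to some $g\in\pi_1\mathcal G(V)$, and $D(\varphi)=q(g)$.

Thus $D(\varphi)$ is unchanged if we change the meridian and plane field of $V_1$ while keeping $V_0$. The same holds with the roles exchanged. The Farey graph is connected and contains triangles, so such changes connect any two choices. ∎

### 2.2 Overtwisted discs and non-loose unknots

An *overtwisted disc* means a contact embedding of the germ of the standard one. Let $\mathcal V$ be the set of their contact isotopy classes in $(S^3,\xi_d)$.

**Lemma 2.2.** *Every overtwisted open set supports a contactomorphism with $D=1$. The stabiliser in $G_d$ of any element of $\mathcal V$ is mapped isomorphically onto $\mathbb Z_2$ by $D$.*

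*Proof.* Take a ball around an overtwisted disc $\Delta$. By (F2), a loop of plane fields in this ball with $q=1$ is realised by a loop of contact structures, fixed near $\Delta$ and near the boundary. Gray stability gives a contactomorphism with $D=1$ that fixes $\Delta$.

Conversely, an element stabilising $[\Delta]$ has a representative $\varphi$ that is the identity near $\Delta$. It is smoothly isotopic to the identity relative to $\Delta$. If $D(\varphi)=0$, the associated loop is contractible among plane fields relative to $\Delta$. By (F2) it is contractible among contact structures, so $[\varphi]=1$. ∎

If two disjoint open sets are both overtwisted, then by (F2) all overtwisted discs in them have the same class.

Let $\Sigma$ be a convex sphere with disconnected dividing set, or a Seifert disc of a transverse unknot $T$ with $\mathrm{sl}(T)\ge1$. Every neighbourhood of $\Sigma$ is overtwisted, and the same holds for a parallel copy of $\Sigma$. So the overtwisted discs near $\Sigma$ define a class $v(\Sigma)\in\mathcal V$. This class is constant under isotopies through such surfaces.

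All Seifert discs of an unknot are isotopic. We therefore get a $G_d$-equivariant transverse isotopy invariant
$$v(T)\in\mathcal V.$$
Compare [Fe] for this use of surfaces violating Bennequin's inequality. A Legendrian unknot violating (B) has a transverse push-off with $\mathrm{sl}\ge1$, and so it determines such a class.

Let $\mathcal K$ be the set of isotopy classes of oriented non-loose unknots with $\mathrm{tb}=1$. For $K\in\mathcal K$, let $\bar K$ be its reverse. Let $v(K)$ be the class determined by the positive push-off of $K$, which has $\mathrm{sl}=1$.

**Lemma 2.3.** *The group $G_{1/2}$ acts simply transitively on $\mathcal K$.*

*Proof.* Transitivity is (F3). An element fixing $K$ has a representative $\varphi$ that is the identity on a standard neighbourhood of $K$. Since $\mathrm{tb}=1$, the complement is a tight solid torus with two longitudinal dividing curves.

Its contactomorphism group relative to the boundary is connected; see [Mi, §3]. Indeed, a convex meridian disc with $\mathrm{tb}=-1$ has only one possible dividing set. By isotopy discretisation and the trivial bypass lemma [Co, H2], we may assume that $\varphi$ fixes a neighbourhood of this disc. What remains is a tight ball, and (F1) applies. ∎

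## 3. Spheres with tight complement

### 3.1 Notation

Spheres are cooriented, so they have an upper and a lower side. The singular points of their characteristic foliations will always have finite multiplicity. Topologically, each is then a node, a saddle or a saddle-node.

A *connection* is a leaf that is a separatrix at both ends. A leaf from a negative to a positive singular point is *retrograde*, and is automatically a connection. A connection from a positive to a negative point is *prograde*. A sphere without closed leaves is convex if and only if it has no retrograde leaf [G2, §2].

A sphere is *acyclic* if it has no closed leaf and no oriented cycle of leaves and singular points. Every leaf then joins two singular points. Nearby spheres are again acyclic, and their leaves subconverge to finite chains of leaves.

On an acyclic sphere, let $Z_+$ be the union of the positive singular points and the leaves ending at them. Let $Z_-$ be the union of the negative singular points and the leaves starting at them. Put $Z=Z_+\cup Z_-$. Removing the retrograde leaves from $Z$ leaves components that we call positive and negative *clusters*.

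Call a convex sphere *standard* if its dividing set is connected. For an acyclic convex sphere, this holds if and only if $Z_+$ is a tree, or equivalently $Z_-$ is a tree. Tightness of either complementary ball is preserved by isotopies through convex spheres.

Around a point of each retrograde leaf $\gamma_i$, choose a narrow flow box $Q_i\subset S$ that meets no other separatrix. Near it there are coordinates with
$$\xi=\ker(dz-y\,dx),\qquad S=\{y=0\},\qquad \gamma_i=\{y=z=0\}.$$
A *push* replaces $Q_i$ by a graph $y=\pm h(x,z)$, where $h\ge0$ is small, compactly supported and not identically zero on $\gamma_i$. Upward pushes always deflect leaves to the same side, say the left. Downward pushes deflect them to the right. We say that $\gamma_i$ is *broken up* or *broken down*, and write $S^{+}$, $S^{+-}$ and so on for the resulting spheres.

Giroux's crossing lemma [G2, Lemme 2.14] says that moving the whole sphere upwards also breaks a retrograde connection of nondegenerate saddles up, with nonzero speed.

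The next lemma is a form of the trivial bypass lemma.

**Lemma 3.1.** *Let $S$ be acyclic with exactly one retrograde leaf $\gamma$, and suppose $S^+$ and $S^-$ are standard. Then the ball above $S^+$ is tight if and only if the ball above $S^-$ is tight. The same holds for the balls below.*

*Proof.* There are two positive clusters: the cluster $a$ containing the end of $\gamma$, and another one, $a'$. Both resolutions of $Z_+$ are trees, so all leaves through the box $Q$ other than $\gamma$ come from $a'$.

First perturb $S$ near $a$. Break the connections $p\to p'$ inside $a$, starting upstream. Choose the direction so that the stable separatrix of $p'$ runs back into the nodal sector of $p$, or along an incoming leaf of $p$ other than $\gamma$. Then make the singular points nondegenerate, splitting each saddle-node into a saddle and a source.

Now $a$ is a tree with equally many sources and saddles. A $C^0$-small isotopy eliminates all of them. The resulting sphere has no closed or retrograde leaf, whether $Q$ is pushed up, pushed down or left alone.

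The modifications can be made inside invariant neighbourhoods of $S^+$ and $S^-$, so they do not affect tightness of the balls. After them, $S^+$ and $S^-$ are isotopic through convex spheres. ∎

### 3.2 Splitting spheres

A sphere in $(S^3,\xi_d)$ is *splitting* if both complementary open balls are tight.

**Lemma 3.2.** *A splitting sphere $S$ is acyclic and has at least two retrograde leaves. Its clusters are trees, and $S\setminus\bigcup\operatorname{int}Q_i$ has a tight neighbourhood.*

*Proof.* For a disc $E\subset S$, let $d_+(E)$ be the sum of the indices of its positive singular points. If the foliation exits $E$ transversally, then $\mathrm{sl}(\partial E)=1-2d_+(E)$. We also have $d_+(S)=1$.

Suppose there is a closed leaf or an oriented cycle, which we may take to be embedded. Push $S$ up at one point of each of its leaves. The cycle can then be replaced by a closed transversal that the leaves cross towards the left. It passes each saddle inside the sector between the incoming and the outgoing leaf. Pushing down instead gives a transversal that the leaves cross towards the right.

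The two transversals divide the singular points of nonzero index in the same way. Each can be moved into one of the tight open balls. By (F1), we get $d_+\ge1$ on both sides, contradicting $d_+(S)=1$. So $S$ is acyclic.

A generic upward push in all the boxes now gives a convex sphere. It is standard because the ball above it is tight. This proves the last sentence of the lemma.

If $S$ had at most one retrograde leaf, then $S$ itself, or $S^+$ by Lemma 3.1, would be a convex sphere with two tight sides. This contradicts (F5). ∎

When $\gamma_i$ is broken, the stable separatrix of its endpoint becomes an edge joining two positive clusters. Call this edge $e_i^+$ if $\gamma_i$ is broken up, and $e_i^-$ if it is broken down.

**Lemma 3.3.** *Let $S$ be splitting, with exactly two retrograde leaves $\gamma_i\colon n_i\to p_i$ and no prograde connection.*

*(a) The spheres $S^{+-}$ and $S^{-+}$ are convex and not standard. There are three positive clusters $a,u_1,u_2$ and three negative clusters $b,w_1,w_2$. Both $\gamma_i$ run from $b$ to $a$, and*
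$$e_1^-=au_1,\qquad e_2^-=au_2,\qquad e_1^+=au_2,\qquad e_2^+=au_1.$$
*The analogous statement holds for $b,w_1,w_2$.*

*(b) Suppose also that the negative points are nondegenerate and that no connection ends at one of them. Then no leaf runs from $a$ to $b$.*

*Proof.* (a) There is no prograde connection, so no leaf meets narrow boxes twice. Hence all four resolutions are convex. The spheres $S^{++}$ and $S^{--}$ are standard. If a mixed resolution were standard, two applications of Lemma 3.1 and (F5) would make $\xi_d$ tight.

So $\{e_1^-,e_2^-\}$ and $\{e_1^+,e_2^+\}$ are trees on three vertices, and the mixed pairs are not. It follows that $e_1^+$ is parallel to $e_2^-$, and $e_2^+$ is parallel to $e_1^-$. The cluster of $p_i$ lies on both $e_i^+$ and $e_i^-$. It is therefore the common vertex of $e_1^-$ and $e_2^-$. The same argument applies to $Z_-$.

(b) The stable manifold of each $n_i$ joins $u_1$ to $u_2$. If $n_1=n_2$, then $b$ is this single point and we are done.

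Otherwise the two stable manifolds, together with arcs in $u_1$ and $u_2$, form a circle made of leaves and singular points. The cluster $a$ and the leaves $\gamma_1,\gamma_2$ lie on one side of it. The other unstable separatrices of $n_1,n_2$ lie on the other side, and hence so does $b\setminus\{n_1,n_2\}$. ∎

Call a splitting sphere *regular* if its singular points are nondegenerate and its only connections are two retrograde ones. Then $Z$ contains a unique circle
$$c\subset a\cup b\cup\gamma_1\cup\gamma_2.$$
By the pivot lemma, an arbitrarily $C^0$-small isotopy of $S$ near the nodes turns $c$ into a smooth Legendrian unknot. We call this a *smoothing* of $c$. The construction applies to any circle of leaves that passes straight through its saddles. The classical invariants of a smoothing are determined by the singular points on and inside the circle.

**Proposition 3.4.** *Let $S$ be regular, and let $K$ be a smoothing of $c$. Then $K$ is non-loose and $\mathrm{tb}(K)=1$. For one orientation of $K$,*
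$$v(S^{+-})=v(K),\qquad v(S^{-+})=v(\bar K).$$

*Proof.* **Normal form.** Fix the boxes and the four convex spheres $S^{\pm\pm}$. Apply the elimination lemma near the clusters, keeping $K$ fixed and working inside invariant neighbourhoods of these four spheres. Reduce $a$ and $b$ to single saddles $p$ and $n$. Reduce each other cluster to a single radial node.

By Lemma 3.3, the leaves through a box, other than $\gamma_i$, still run from a source to a sink without meeting a box again. So arbitrary pushes in both boxes give convex spheres, however narrow the pushes are. Pushes with the same signs are joined by linear interpolation. Hence the ball above $S^{++}$ and the ball below $S^{--}$ remain tight. The classes of the mixed resolutions are also unchanged.

Now $K$ consists of two leaves from $n$ to $p$. Along each, the contact planes make a half-turn relative to $S$. Its sign is opposite to the sign along a leaf from a positive to a negative point. So $\mathrm{tb}(K)=+1$.

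**Non-looseness.** Each of the two discs bounded by $K$ contains one source, one sink and two separatrices. The rest of the disc is a band of leaves from the source to the sink.

Suppose $\Delta$ is an overtwisted disc disjoint from $K$. The four separatrices not in $K$, with their nodes, are Legendrian arcs attached to $K$ at one end. They can be shrunk along themselves towards $K$. By contact isotopy extension, we may assume that $\Delta$ misses them.

Then $\Delta\cap S$ lies in the interiors of two discs $E_1,E_2$, each bounded by two leaves of a band. After smoothing at the nodes, these discs have Legendrian boundary with $\mathrm{tb}=-1$.

Choose pushes so narrow that they miss $\Delta$, $E_1$ and $E_2$. Then $\Delta$ lies in the manifold obtained by gluing the ball above $S^{++}$ to the ball below $S^{--}$ along $E_1$ and $E_2$ only. Each $E_j$ has a single dividing arc. This contradicts (F5).

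**The two classes.** The leaves $\gamma_1,\gamma_2$ orient $K$ oppositely. So on $S^{+-}$, the leaves in both boxes cross the pushed copy of $K$ into the same complementary disc $E$.

Outside the boxes, $K$ consists of leaves. It is normally repelling at $p$ and normally attracting at $n$. Displace $K$ slightly into $E$ along the arc through $p$, and slightly out of $E$ along the arc through $n$. This gives a closed transversal $T\subset S^{+-}$.

For small pushes, $T$ is $C^1$-close to $K$. It is therefore the positive push-off of $K$ for one orientation. It bounds a disc in $S^{+-}$, so $v(S^{+-})=v(K)$. On $S^{-+}$ the crossing direction, and hence the orientation, is reversed. ∎

Next we compare these knots on nearby spheres. A *necklace* in a splitting sphere $S$ consists of disjoint compact pieces in $S\setminus\bigcup\operatorname{int}Q_i$, joined cyclically by arcs $\gamma_i\cap Q_i$. Each piece is a tree, or a disc with trees attached.

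**Lemma 3.5.** *Let $A\subset S$ be a necklace. Consider circles of leaves close to $A$, on spheres close to $S$, whose smoothings have $\mathrm{tb}=1$ and $\mathrm{rot}=0$. All these smoothings are isotopic as unoriented Legendrian knots. If one of them is non-loose, then all these spheres are splitting.*

*Proof.* Thicken the pieces to disjoint balls inside the tight neighbourhood given by Lemma 3.2. Make their boundaries generic and convex. Sliding the dividing sets along leaves, we may assume that they pass through the points where the joining arcs enter.

Adding standard tubes around these arcs is then a contact 1-handle attachment. The result is a tight solid torus $V$ with two longitudinal dividing curves. Its interior is contactomorphic to $J^1S^1$.

The solid torus $V$ contains a product neighbourhood of an annulus $A'\subset S$ around $A$. Each of our circles projects to a simple closed curve in $A'$. This curve is essential, since otherwise the smoothing would violate (B) in $V$. So the smoothings are cores of $V$, and (F4) applies.

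Finally, an overtwisted disc disjoint from one of the spheres would be disjoint from a sufficiently small smoothing of its circle. ∎

In particular, a regular sphere determines a well-defined unoriented element of $\mathcal K$.

**Example 3.6.** Regular spheres exist in $\xi_{1/2}$. Consider the gradient flow of $x(1+2z^2)$ on the unit sphere. It has a negative saddle at $(-1,0,0)$ and a positive saddle at $(1,0,0)$, joined by the two halves of the equator $z=0$. Each hemisphere contains one source and one sink.

This flow is the characteristic foliation of a contact germ. The parallel spheres on either side are standard, so we can cap them off with tight balls. The resulting contact 3-sphere is overtwisted, because $S^{+-}$ is not standard. Our sphere is regular in it, and $d=\frac12$ by Proposition 3.4 and (F3).

## 4. Sweep-outs and the proof of Theorem B

Let $\Sigma_t$, $-1<t<1$, be the latitude spheres of $S^3$. We regard $f\in\operatorname{Diff}_+(S^3)$ as a *sweep-out* of $(S^3,\xi_d)$, with *levels* $f(\Sigma_t)$.

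Let $U$ be the open set of sweep-outs that have a level with both open sides overtwisted. The overtwisted discs on these two sides define a class $v(f)\in\mathcal V$, which is locally constant in $f$. Let $W$ be the complement of $U$.

Overtwistedness of a given side is an open condition. It holds for the large side of a level near a pole. Hence $f\in W$ if and only if $f$ has a splitting level, and limits of splitting levels are splitting.

**Lemma 4.1.** *The map $v\colon\pi_0U\to\mathcal V$ is a bijection.*

*Proof.* A thin ball around an overtwisted disc has overtwisted complement. This proves surjectivity.

Suppose $v(f_1)=v(f_2)$. After a contact isotopy, the overtwisted lower balls of $f_1$ and $f_2$ contain the same overtwisted disc. Shrink both balls onto the same small ball around that disc. This deformation stays in $U$. Sweep-outs with a given ball as a lower ball are isotopic through such sweep-outs, by the theorems of Smale and Cerf. ∎

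### 4.1 Walls

The *defect* of a level is the number of its connections plus the sum of $(\text{multiplicity}-1)$ over its singular points.

By Gray stability, every small perturbation of the foliations of a family of sweep-outs is induced by a perturbation of the family. Distinct connections and distinct singular points can be perturbed independently. So the usual transversality argument applies to a generic $m$-parameter family with $m\le2$: the levels of defect $j$ lie on countably many transversally cut out submanifolds of codimension $j$ in the $(m+1)$-dimensional space of levels. No genericity condition is imposed on closed leaves.

By Lemma 3.2, a splitting level in such a family is either regular or one of countably many levels of defect 3. The splitting levels of a sweep-out form an interval, and a regular one is isolated by the crossing lemma. So each member of the family lying in $W$ has exactly one splitting level. This level varies continuously.

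Near a sweep-out with a regular level, $\gamma_i$ persists at a unique level $\tau_i(f)$. There $W$ is the hypersurface $\{\tau_1=\tau_2\}$, which we call a *wall*. On its two sides, the levels between $\tau_1$ and $\tau_2$ have type $S^{+-}$ and $S^{-+}$ respectively. By Proposition 3.4, **crossing a wall changes $v$ from $v(K)$ to $v(\bar K)$**, where $K$ is the suitably oriented knot of the wall.

A generic path meets $W$ only in finitely many such crossings.

**Proposition 4.2.** *In a generic two-parameter family, every point has a neighbourhood in which*

1. *all walls carry the same unoriented element of $\mathcal K$;*
2. *every generic loop crosses walls an even number of times.*

*Proof.* We need only consider $f\in W$. Let $S$ be its splitting level, at height $t_0$. We may exchange up and down. We may also reverse the coorientation of $\xi_d$, which exchanges positive and negative points and reverses the leaves. Since $S$ has defect at most 3, there are three cases.

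**Case 1: two retrograde leaves and one prograde connection.**

All leaves of $Z$ other than $\gamma_1,\gamma_2$ join a saddle to a node, so they persist. On a nearby regular level, the two retrograde leaves are the continuations of $\gamma_1$ and $\gamma_2$. Indeed, the other pairing of the available separatrices would give an oriented cycle on $S$ in the limit.

So all walls lie on the curve $\tau_1=\tau_2$, along which $Z$ persists. If there is a wall, Lemma 3.5 shows that both halves of this curve are walls and carry the same knot.

**Case 2: two retrograde leaves and no prograde connection.**

There is at most one further degeneracy. By symmetry we may assume that it involves only positive points. Then both parts of Lemma 3.3 apply.

On a nearby level, let $g_i$ be the unstable separatrix of $n_i$ that continues $\gamma_i$. Only $g_1$ and $g_2$ can be retrograde.

To prove (1), choose small repelling discs $P_1,P_2$ around $u_1,u_2$. Let $S'$ be a nearby regular level, with circle $c'$. The singular points of $S'$ in $P_j$ belong to one cluster, and a stable separatrix of $n_1$ comes from that cluster. By Lemma 3.3 applied to $S'$, this is not the positive cluster met by $c'$.

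Trace a leaf ending near $a$ backwards. It either stays near $a$, or is one of the $g_i$, or passes through a box and enters $P_1$ or $P_2$. The last possibility is excluded for the leaves of $c'$. So $c'$ is close to the necklace $a\cup b\cup\gamma_1\cup\gamma_2$, and Lemma 3.5 gives (1).

To prove (2), note that every leaf leaving $a$ ends in $w_1$ or $w_2$. So on a nearby level, $g_i$ is either retrograde or enters a fixed attracting disc around $w_1$ or $w_2$. Call $g_i$ *up* if it enters the same disc as on $S^{++}$, and *down* if it enters the other. These are open conditions. Looking at $Z_-$, we see that a convex level is standard exactly when $g_1$ and $g_2$ have the same status.

Leaves on a sphere cannot cross. So on a transversal of $Q_i$, the leaves heading for one attracting disc all lie to one side of those heading for the other.

Consider a nearby sweep-out whose levels all have defect at most 1. By the crossing lemma, the status of $g_i$ can only change from down to up as $t$ increases. Fix a small $\varepsilon>0$. Convex levels near $t_0\pm\varepsilon$ lie in the tight complement of $S$, so the two statuses agree on them. If neither status changed in between, Lemma 3.1 would make $\xi_d$ tight. So each changes exactly once.

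Along a generic loop, convex levels are dense near $t_0$ in every sweep-out. This holds because levels of defect 2 are countable, and a retrograde level of defect 1 is isolated. By approximation, each $g_i$ has a single switching level $\tau_i$, which is continuous along the loop.

If $\tau_1\ne\tau_2$, there is a non-standard convex level, so the sweep-out lies in $U$. If $\tau_1=\tau_2$, it lies in $W$. Indeed, by Lemma 3.1 the approximating sweep-outs are tight above $\max\tau_i$ and below $\min\tau_i$.

Thus the wall crossings are exactly the zeros of $\tau_1-\tau_2$. This function changes sign at each of them, which proves (2).

**Case 3: three retrograde leaves $\gamma_i\colon n_i\to p_i$.**

There is no other degeneracy, and $(\tau_1-\tau_3,\tau_2-\tau_3)$ are local coordinates. Call $I\subset\{1,2,3\}$ *standard* if breaking $\gamma_i$ up for $i\in I$, and down otherwise, gives a standard sphere. The empty set and the full set are standard.

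Write $\{i,j,l\}=\{1,2,3\}$. By Lemma 3.1, the walls are exactly

- the rays $\tau_i=\tau_j<\tau_l$ for which $\{i,j\}$ is standard;
- the rays $\tau_l<\tau_i=\tau_j$ for which $\{l\}$ is standard.

Suppose there is a wall. By symmetry, assume it is $\tau_1=\tau_2<\tau_3$. Let $S'$ be a regular level on it, with circle $c'$ and clusters named as in Lemma 3.3.

On $S'$, a stable separatrix of $p_3$ and an unstable separatrix of $n_3$ run side by side through $Q_3$. The leaves between them go from the cluster of $p_3$ to the cluster of $n_3$. So by Lemma 3.3(b),
$$p_3\notin a\quad\text{or}\quad n_3\notin b.\tag{2}$$

Regard $\gamma_1,\gamma_2,\gamma_3$ as edges joining the clusters of $S$. There are two possibilities.

- **(α)** The circle $c'$ uses neither of these two separatrices. Then $\gamma_1$ and $\gamma_2$ are parallel edges. By (2), $\gamma_3$ is not parallel to them.
- **(β)** The circle $c'$ uses one of them, which by symmetry is the separatrix of $p_3$. Then $p_1,p_2$ lie in different clusters $a_1,a_2$ of $S$, and after renumbering $p_3\in a_1$. By (2), $n_3$ lies in a cluster $b_3\ne b$. So $\gamma_3,\gamma_1,\gamma_2$ form a path with vertices $b_3,a_1,b,a_2$.

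These two shapes exclude each other, so all walls at $f$ are of the same kind.

In case (α), all walls therefore lie on the line $\tau_1=\tau_2$. The circle persists along this line, and we conclude as in Case 1.

In case (β), the positive clusters of $S$ are $a_1,a_2,u_1,u_2$. For some cluster $x$, the edges are
$$e_1^-=a_1u_1,\qquad e_2^-=a_2u_2,\qquad e_3^-=a_1a_2,$$
$$e_1^+=a_1u_2,\qquad e_2^+=a_2u_1,\qquad e_3^+=a_1x.$$
The second row is a tree, so $x=a_2$ or $x=u_1$. Inspection shows that exactly one nonempty proper subset other than $\{1,2\}$ is standard. It is $\{3\}$ if $x=a_2$, and $\{1,3\}$ if $x=u_1$. So there are exactly two walls, which proves assertion (2) of the proposition.

To compare their knots, consider the tree
$$\Pi=b_3\cup\gamma_3\cup a_1\cup\gamma_1\cup b\cup\gamma_2\cup a_2\subset S.$$
As we approach $f$ along the first wall, its circle converges into $\Pi\cup s$. Here $s$ is a stable separatrix of $n_3$ coming from $a_2$.

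The circle of the second wall converges into $\Pi\cup s'$, where $s'$ is another leaf from $a_2$ to $b_3$. If $x=a_2$, then $s'$ is the other stable separatrix of $n_3$. If $x=u_1$, the circle must join $b$ to $b_3$ along the broken $\gamma_2$, and $s'$ is an unstable separatrix of $p_2$.

The set $a_2\cup s\cup b_3\cup s'$ contains a unique circle. The rest of $\Pi$ is connected, so it misses one of the two discs bounded by this circle. Call that disc $E$. Then $\Pi\cup E$ is a necklace containing both limits, and Lemma 3.5 proves assertion (1). ∎

### 4.2 Proof of Theorem B

The group $\pi_1\operatorname{Diff}_+(S^3)$ is generated by a loop of rotations that preserve every $\Sigma_t$. Hence every loop of sweep-outs is homotopic to a loop in $U$.

Subdivide a generic homotopy finely. Proposition 4.2(2) shows that every generic loop crosses walls an even number of times. So the two sides of a wall lie in different components of $U$.

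By Example 3.6 and Lemma 2.3, every $K\in\mathcal K$ is carried by some wall. Lemma 4.1 therefore gives $v(K)\ne v(\bar K)$ for all $K\in\mathcal K$.

Let $\Gamma$ be the graph with vertex set $\mathcal V$ and oriented edges $\mathcal K$. The edge $K$ runs from $v(K)$ to $v(\bar K)$, and its reverse is $\bar K$. We have just shown that no edge is a loop. The group $G_d$ acts on $\Gamma$.

A generic path of sweep-outs determines an edge path in $\Gamma$. Since $\operatorname{Diff}_+(S^3)$ is connected, so is $\Gamma$.

By Proposition 4.2(1), a small loop in a generic homotopy determines a closed path inside a single edge or vertex. Such a path is null-homotopic. So every generic loop of sweep-outs determines a null-homotopic edge path.

Conversely, every closed edge path comes from a loop of sweep-outs. Cross one wall for each edge, and join consecutive crossings inside $U$ using Lemma 4.1. Therefore **$\Gamma$ is a tree**.

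If $d\ne\frac12$, there are no edges by (F3). So $\Gamma$ is a single vertex, and $G_d=\mathbb Z_2$ by Lemma 2.2.

If $d=\frac12$, the group acts simply transitively on oriented edges, with vertex stabilisers of order two. So every vertex has valence two, and $\Gamma$ is a line. A group acting simply transitively on the oriented edges of a line is its full automorphism group $\mathbb Z_2*\mathbb Z_2$. ∎

## 5. Hopf links

**Proposition 5.1.** *If a contactomorphism $\varphi$ of $(S^3,\xi_d)$ preserves a non-loose Legendrian Hopf link $L$, then $D(\varphi)=0$.*

*Proof.* We may assume that $\varphi$ is the identity on a standard neighbourhood of $L$. Let $M\cong T^2\times[0,1]$ be the complement, which is tight. Let $t_0,t_1$ be the Thurston–Bennequin invariants of the components. In the conventions of [GO, §3], slopes in $M$ decrease cyclically in $\mathbb R\cup\{\infty\}$ from $1/t_0$ to $t_1$.

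**Suppose $M$ is minimally twisting.** We show that $M$ embeds in $(S^3,\xi_{\rm st})$ as a thickened Heegaard torus. There $\varphi$ is contact isotopic to the identity by (F1), so Lemma 2.1 gives $D(\varphi)=0$.

We use two facts from [H1]. Let $N$ be a standard neighbourhood of a Legendrian unknot, with dividing slope $s$ and meridian $m$. Let $s'$ be a Farey neighbour of $s$ lying strictly between $s$ and $m$.

- $N$ contains boundary-parallel basic slices from $s$ to $s'$ of both signs.
- If $s'$ is also a neighbour of $m$, the rest of $N$ is again a standard neighbourhood, namely that of a stabilisation.

If $t_0,t_1<0$, then $M$ is the complement of a Hopf link in $\xi_{\rm st}$, by [GO, §4]. If $t_0t_1\in\{0,1,2\}$, then $M$ is an invariant layer or a basic slice, and so it embeds.

In the remaining cases we may assume $t_0\le t_1$ and $t_1>0$. Decompose $M$ into basic slices along the following Farey paths.

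| Case | Path | Meridian |
|---|---|---|
| $t_0<0$ | $\frac1{t_0},\frac1{t_0+1},\dots,-1,\infty,t_1$ | $0$ |
| $t_0=1$, $t_1\ge3$ | $1,\infty,t_1$ | $2$ |
| $t_0=2$ | $\frac12,0,\infty,t_1$ | $1$ |
| $t_0\ge3$ | $\frac1{t_0},0,\infty,t_1$ | see below |

In the first three rows, every slope except the last is a neighbour of the stated meridian. The two facts therefore embed $M$ in $N$, whatever the signs of the slices.

For the last row, write $(S^3,\xi_{\rm st})=N_0\cup N_1$. Here $N_0$ and $N_1$ are standard neighbourhoods with common dividing slope $\infty$ and meridians $1$ and $2$. The first two slices embed in $N_0$ and the third in $N_1$, again with arbitrary signs.

**Suppose $M$ is not minimally twisting.** By [H1, Theorem 2.2 and Lemma 5.2], $M$ embeds in $(T^3,\eta_n)$ for large $n$, parallel to the tori $z=\text{const}$. We may assume that it contains a thin slab between two of these tori.

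Cut off the contact Hamiltonians of $\partial_x$ and $\partial_y$ across the slab, using a function of $z$. Their time-one maps are contactomorphisms supported in the slab. Smoothly they are the two Dehn twists generating $\pi_0\operatorname{Diff}(M,\partial M)$. They have $D=0$ by Lemma 2.1, because the slab embeds in $(S^3,\xi_{\rm st})$ as a thickened Heegaard torus.

We may therefore assume that $\varphi$ is smoothly isotopic to the identity relative to $\partial M$. Let $\ell\in\pi_1\mathcal P(M)$ be the resulting loop of plane fields.

Extend $\ell$ to $T^3$. By (F6), and because $\operatorname{Diff}_0(T^3)\simeq T^3$, the extension is homotopic to a loop of translates of $\eta_n$. Linear interpolation of their defining forms to $dz$ contracts this loop in $\mathcal P(T^3)$.

The map $H^1(M,\partial M)\to H^1(T^3)$ is injective. So by the sequence (1), $\ell$ lifts to some $g\in\pi_1\mathcal G(M)$. By the same sequence for $T^3$, the image of $g$ in $\pi_1\mathcal G(T^3)$ is zero. Hence $D(\varphi)=q(g)=0$. ∎

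### Proof of Theorem A

Let $H(L)\subset G_d$ be the stabiliser of the Legendrian isotopy class of $L$. The isotopy classes in the coarse class of $L$ correspond to $G_d/H(L)$.

If a component violates (B), fix a push-off $T$ of it with $\mathrm{sl}(T)\ge1$. Then
$$H(L)\subset\operatorname{Stab}(v(T)).\tag{3}$$
By Lemma 2.2, $D$ maps the right-hand group isomorphically onto $\mathbb Z_2$.

**Loose links satisfying (B).** A Hopf link with the same classical invariants exists in a Darboux ball. It is loose, so it is coarsely equivalent to $L$ by [GO, Theorem 1.2(f)]. Thus $L$ lies in a Darboux ball. Every element of $G_d$ has a representative fixing that ball, so $H(L)=G_d$.

**Other loose links.** By Lemma 2.2, $H(L)$ contains an element with $D=1$. So (3) is an equality, and $v(T)$ identifies $G_d/H(L)$ with $\mathcal V$. By Theorem B, this is a point for $d\ne\frac12$, and the vertex set $\mathbb Z$ of a line for $d=\frac12$.

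**Non-loose links.** By Proposition 5.1, $D$ vanishes on $H(L)$. For $d\ne\frac12$ this gives $H(L)=1$. There are then two classes, distinguished by $D$.

For $d=\frac12$, some component violates (B). This is clear if some $t_i\ge0$. If both $t_i$ are negative, then by [GO, §§4 and 7.4] the non-loose links in $\xi_{1/2}$ have $|\mathrm{rot}(L_i)|=1-t_i$, which also violates (B). So (3) and Proposition 5.1 give $H(L)=1$. The map
$$\varphi(L)\longmapsto\bigl(v(\varphi T),\,D(\varphi)\bigr)$$
is then a bijection from the set of isotopy classes to $\mathcal V\times\mathbb Z_2\cong\mathbb Z\times\mathbb Z_2$.

**Unknots.** The loose cases are the same, using (F3) in place of [GO]. A contactomorphism that is the identity near a non-loose unknot also preserves the non-loose Hopf link obtained by adding a small Legendrian meridian. So it is trivial in $G_d$.

**Transverse Hopf links.** A contactomorphism preserving such a link preserves the Seifert framings. It can therefore be made the identity near the link, and it then preserves a Legendrian approximation. If the transverse link is non-loose, so is the approximation, and the stabiliser is trivial.

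If the link is loose and some component has $\mathrm{sl}\ge1$, the argument using (3) applies unchanged. If it is loose and both components have $\mathrm{sl}\le-1$, take a loose Legendrian approximation. After enough negative stabilisations it satisfies (B), so it lies in a Darboux ball. The transverse link then lies in a Darboux ball too, and its stabiliser is $G_d$. ∎
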